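\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of moment estimates for SDEs driven by\\ fractional Brownian motion with irregular drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fan and Zhang on moments and exponential moments of the H\"older norm of solutions to fractional SDEs whose drift is measurable with linear growth and whose diffusion coefficient is H\"older continuous. We measure the increments of the integrand relative to its running maximum. This gives one sublinear inequality on the whole time interval, from which both assertions follow. As an application, we reprove their theorem on the Besov regularity of the density.
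\end{abstract}

\section{Introduction}

A fractional Brownian motion $B^H$ with Hurst parameter $H\in(1/2,1)$ is regular enough for Young integration, so equations driven by it can be studied path by path. Martingale inequalities are not available for this noise. Moments are usually obtained by bounding the solution in terms of a H\"older norm of $B^H$ and then applying Fernique's theorem.

We consider the equation on $\R^d$
\begin{equation}\label{sde}
\dd X(t)=b(X(t))\,\dd t+\sigma(X(t))\,\dd B^H_t,\qquad X(0)=x,\quad t\in[0,T],
\end{equation}
where $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^d\otimes\R^d$ satisfy the following condition.

\medskip
\noindent\textbf{Hypothesis (A).} There are $L>0$ and $\gamma\in(1/H-1,1]$ such that, for all $y,z\in\R^d$,
\begin{itemize}
\item[(i)] $b$ is measurable and $|b(z)|\le L(1+|z|)$;
\item[(ii)] $|\sigma(y)-\sigma(z)|\le L|y-z|^\gamma$.
\end{itemize}

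Under stronger conditions, moment bounds were found by Nualart and R\u{a}\c{s}canu \cite{NR}, Hu and Nualart \cite{HN}, and Duncan and Nualart \cite{DN}. Fan and Zhang \cite[Theorem 3.1]{FZ} showed that under (A) the H\"older norm of $X$ has all moments, and that it has exponential moments of every order below $2H$ when $\sigma$ is bounded. They prove the two assertions separately, using fractional calculus.

It is well known that the Young--Lo\`eve inequality can replace fractional calculus in such estimates. The usual proof then chooses a partition on which the noise is small, absorbs the unknown norm on each piece, solves a recursion for the values at the partition points, and glues the local norms together. Versions of this scheme appear in \cite{HN,CDH,SYY,DG} and recently in \cite{RC}. Exponentially weighted norms offer another way to create a small parameter, see \cite{NR,ABZ}.

Our proof needs no small parameter to absorb the unknown, no recursion for $X$ and no gluing. The unknown is the H\"older constant of $\sigma(X)$ relative to its running maximum. Relative increments never exceed $2$, and this makes the resulting inequality sublinear, even for Lipschitz and unbounded $\sigma$. The exponential moments follow without subdividing $[0,T]$ at all. The polynomial moments need only one more observation, on how fast the running maximum can double.

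Several ingredients have precedents. Capping the increments of a bounded $\sigma$ by $2\|\sigma\|_\infty$ is a step in \cite{FZ}. A sublinear inequality closes an a priori estimate in \cite[Appendix B]{GG}, where the sublinearity comes from a spatial H\"older exponent below one. A doubling count for the supremum norm is used in \cite{HN}. We have not seen the normalisation by the running maximum, or the resulting argument, elsewhere.

The second main result of \cite{FZ} concerns the density of $X(T)$, and we prove it as well. Like \cite{FZ}, we use the one-step Euler approximation of Fournier and Printems \cite{FP}, developed in \cite{DR,Ro} and applied to Volterra noise in \cite{OT}. The balance between approximation error and smoothing also underlies \cite{BC}. In this part we only shorten the argument: a standard Littlewood--Paley decomposition replaces the higher-order differences and the duality criterion.

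Section 2 lists the facts we use. Section 3 proves the moment estimates, and Section 4 treats the density.

\section{Preliminaries}

\subsection{Young integral}

For a function $f$ on $[s,t]$ and $0<\alpha<1$, put
\[
\|f\|_{s,t,\alpha}=\sup_{s\le u<v\le t}\frac{|f(v)-f(u)|}{(v-u)^\alpha},\qquad
\|f\|_{s,t,\infty}=\sup_{s\le u\le t}|f(u)|.
\]
We omit $s,t$ when the interval is $[0,T]$. Matrices carry the operator norm.

If $f$ and $g$ are H\"older continuous of orders $\alpha$ and $\beta$ with $\alpha+\beta>1$, then the Riemann--Stieltjes integral of $f$ against $g$ exists \cite{Y} and satisfies the Young--Lo\`eve inequality
\begin{equation}\label{YL}
\Big|\int_s^t f\,\dd g-f(s)\big(g(t)-g(s)\big)\Big|\le C_{\alpha,\beta}\|f\|_{s,t,\alpha}\|g\|_{s,t,\beta}(t-s)^{\alpha+\beta}.
\end{equation}
Indeed, the left Riemann sums over $2^n$ and $2^{n+1}$ equal subintervals differ by at most $2^n\|f\|_{s,t,\alpha}\|g\|_{s,t,\beta}\big(2^{-n-1}(t-s)\big)^{\alpha+\beta}$, and these bounds are summable over $n\ge0$.

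\subsection{Fractional Brownian motion}

For $0<\beta<H$, the seminorm $\|B^H\|_\beta$ is finite almost surely. By Fernique's theorem \cite{Fe}, $\E\exp[\eta\|B^H\|_\beta^2]<\infty$ for some $\eta>0$. Hence
\begin{equation}\label{Fer}
\E\exp\big[c(1+\|B^H\|_\beta)^{q}\big]<\infty,\qquad c>0,\quad 0<q<2.
\end{equation}

Solutions of \eqref{sde} may be weak. Thus we have a filtration $(\F_t)$ and an $(\F_t)$-Brownian motion $W$ such that (see \cite{DU})
\begin{equation}\label{Vol}
B^H_t=\int_0^tK_H(t,u)\,\dd W_u,\qquad K_H(t,u)=c_H\int_u^t(r/u)^{H-1/2}(r-u)^{H-3/2}\,\dd r,
\end{equation}
with $c_H>0$. As in \cite{FZ}, a solution is an adapted process $X$ whose paths are H\"older continuous of every order below $H$ and satisfy \eqref{sde}. For existence see \cite{DN}. Our results hold for every solution. Adaptedness and \eqref{Vol} are used only in Section 4.

\section{Moment estimates for the fractional SDE}

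In this section, $C$ denotes a deterministic constant that may change from line to line. It depends only on $T$, $x$, the coefficients and the exponents.

\begin{theorem}[{\cite[Theorem 3.1]{FZ}}]\label{main}
Under {\rm(A)}, we have $\E\|X\|_\beta^p<\infty$ whenever $p\ge1$ and $0<\beta<H$. If $\sigma$ is also bounded, then
\[
\E\exp\big[c\|X\|_\beta^\delta\big]<\infty,\qquad c>0,\quad 0<\delta<2H,\quad 0<\beta<H.
\]
\end{theorem}

Both assertions come from one pathwise lemma.

\begin{lemma}\label{key}
Assume {\rm(A)}. Let $0<\beta<H$ and $1-\beta<\alpha\le\gamma\beta$. Put $\theta=1/(1-\alpha)$ and $N=\|B^H\|_\beta$. Then, almost surely,
\[
\|X\|_\beta\le C(1+N)^\theta\big(1+\|\sigma(X)\|_\infty\big),\qquad
1+\|\sigma(X)\|_\infty\le\exp\big[C(1+N)^\theta\big].
\]
\end{lemma}

\begin{proof}
Write $f=\sigma(X)$, and define
\[
w(t)=1+\|f\|_{0,t,\infty},\qquad
F=\sup_{0\le s<t\le T}\frac{|f(t)-f(s)|}{w(t)(t-s)^\alpha},\qquad
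J=1+N^{1/\beta}+NF.
\]
These are finite, because $f$ is H\"older continuous of order $\gamma\beta\ge\alpha$. Let $0\le s<t\le T$ and $\tau=t-s$.

Since $w$ is nondecreasing, $\|f\|_{s,t,\alpha}\le Fw(t)$. So \eqref{YL} and $\alpha+\beta>1$ give
\[
\Big|\int_s^tf\,\dd B^H\Big|\le Cw(t)\big(N\tau^\beta+NF\tau^{\alpha+\beta}\big)\le Cw(t)\big((J\tau)^\beta+J\tau\big).
\]
Taking $s=0$, we get $1+|X(t)|\le CJw(t)+C\int_0^t(1+|X(r)|)\,\dd r$, so $1+|X(t)|\le CJw(t)$ by Gronwall's lemma. The drift therefore contributes at most $CJw(t)\tau$ over $[s,t]$, and
\begin{equation}\label{incr}
|X(t)-X(s)|\le Cw(t)\big((J\tau)^\beta+J\tau\big).
\end{equation}

If $J\tau\le1$, then \eqref{incr} and (A)(ii) give $|f(t)-f(s)|\le Cw(t)^\gamma(J\tau)^{\gamma\beta}$. If $J\tau>1$, we use $|f(t)-f(s)|\le2w(t)$. In both cases
\begin{equation}\label{rel}
|f(t)-f(s)|\le Cw(t)(J\tau)^\alpha,\qquad\text{that is,}\qquad F\le CJ^\alpha.
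\end{equation}
Also $N^{1/\beta}=N\,(N^{1/\beta})^{1-\beta}\le NJ^\alpha$. The definition of $J$ now yields $J\le C(1+N)J^\alpha$, and hence
\[
J\le C(1+N)^\theta.
\]
Since $\|X\|_\beta\le CJw(T)$ by \eqref{incr}, the first inequality follows.

Finally, \eqref{rel} gives $w(t)\le w(s)+Cw(t)(J\tau)^\alpha$. Thus $w(t)\le2w(s)$ whenever $\tau\le c_0/J$, for a constant $c_0>0$. It follows that $w(T)\le2^{1+TJ/c_0}(1+|\sigma(x)|)\le e^{CJ}$, which proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to consider $\delta\in[1,2H)$; for the first assertion take $\delta=1$. Since $\|X\|_{\beta'}\le T^{\beta-\beta'}\|X\|_\beta$ for $\beta'<\beta$, we may assume that $\max\{1/(1+\gamma),\delta/2\}<\beta<H$. We can then choose $\alpha$ with
\[
1-\beta<\alpha<\min\{\gamma\beta,\,1-\delta/2\},
\]
so that $\theta\le\theta\delta<2$. Lemma \ref{key} gives $\|X\|_\beta^p\le\exp[Cp(1+N)^\theta]$ in general, and $\|X\|_\beta^\delta\le C(1+N)^{\theta\delta}$ when $\sigma$ is bounded. Both assertions follow from \eqref{Fer}.
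\end{proof}

\begin{remark}
For fixed $\beta$, the partition method gives the pathwise exponent $1/\beta$, whereas our $\theta$ is larger than $1/\beta$ but arbitrarily close to it. The theorem does not see this difference, since the conditions $\beta<H$ and $\delta<2H$ are strict.
\end{remark}

\begin{remark}
The same proof covers intermediate growth. Suppose that $|\sigma(z)|\le C(1+|z|^\nu)$ with $0\le\nu<1$. The bound $1+|X(t)|\le CJw(t)$ gives $w(T)\le C(Jw(T))^\nu$, so $\|X\|_\beta\le CJ^{1/(1-\nu)}$. Hence $\E\exp[c\|X\|_\beta^\delta]<\infty$ for all $c>0$ and $0<\delta<2H(1-\nu)$. When $\gamma<1$, this applies with $\nu=\gamma$ under (A) alone.
\end{remark}

\section{Absolute continuity for the fractional SDE}

For $0<s<1$, the Besov space $\mathcal B^s_{1,\infty}(\R^d)$ consists of the $q\in L^1$ such that $\|q(\cdot+h)-q\|_{L^1}\le C|h|^s$ for $|h|\le1$. We use the standard embeddings \cite{Tr}
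\begin{equation}\label{emb}
\mathcal B^s_{1,\infty}(\R^d)\subset W^{s',1}(\R^d)\subset L^p(\R^d),\qquad 0<s'<s,\quad 1\le p<\frac d{d-s'}.
\end{equation}
Let $D_\sigma$ be the open set on which $\sigma$ is invertible. A function belongs locally to one of these spaces on $D_\sigma$ if it agrees with a member of that space on each relatively compact open subset of $D_\sigma$ (see Remark \ref{local}).

\begin{theorem}[{\cite[Theorem 4.1]{FZ}}]\label{dens}
Assume {\rm(A)}, and let $0<s<\frac{1-H}H$ and $1\le p<\frac{Hd}{H(d+1)-1}$.
\begin{itemize}
\item[(1)] On $D_\sigma$, the law of $X(T)$ has a density which belongs locally to $\mathcal B^s_{1,\infty}$, $W^{s,1}$ and $L^p$.
\item[(2)] If $\sigma\sigma^*\ge\lambda I$ everywhere for some $\lambda>0$, then $X(T)$ has a density in $\mathcal B^s_{1,\infty}(\R^d)\cap W^{s,1}(\R^d)\cap L^p(\R^d)$.
\end{itemize}
\end{theorem}

Let $\varrho(z)$ be the smallest singular value of $\sigma(z)$. Fix $a>0$ and set
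\[
\chi=\min\{1,(\varrho/a-1)^+\},\qquad \mu(A)=\E\big[\chi(X(T))\mathbf 1_A(X(T))\big].
\]
The function $\chi$ is $\gamma$-H\"older continuous. It vanishes on $\{\varrho\le a\}$ and equals $1$ on $\{\varrho\ge2a\}$. For a function $\psi$ on $\R^d$, write $\psi_r=r^{-d}\psi(\cdot/r)$. Constants may now also depend on $a$ and $\psi$.

\begin{lemma}\label{LP}
Assume {\rm(A)} and let $0<s<\frac{1-H}H$. If $\psi$ is a Schwartz function whose Fourier transform vanishes near the origin, then $\|\psi_r*\mu\|_{L^1}\le Cr^s$ for $0<r\le1$.
\end{lemma}

\begin{proof}
Fix $\beta\in(1/(1+\gamma),H)$, and put
\[
\epsilon=Tr^{1+s},\qquad Z=X(T-\epsilon),\qquad Y=Z+\sigma(Z)(B^H_T-B^H_{T-\epsilon}).
\]
By \eqref{YL},
\[
|X(T)-Y|\le C(1+\|X\|_\infty)\epsilon+C\|X\|_\beta^\gamma\|B^H\|_\beta\,\epsilon^{(1+\gamma)\beta}.
\]
So Theorem \ref{main} gives $\E|X(T)-Y|\le C\epsilon$. It also gives $\E|\chi(X(T))-\chi(Z)|\le C\epsilon^{\gamma\beta}$. Since $\psi_r*\mu=\E[\chi(X(T))\psi_r(\cdot-X(T))]$ and $\gamma\beta>1-H>s/(1+s)$, we obtain
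\begin{equation}\label{approx}
\big\|\psi_r*\mu-\E[\chi(Z)\psi_r(\cdot-Y)]\big\|_{L^1}
\le C\|\psi\|_{L^1}\epsilon^{\gamma\beta}+C\|\nabla\psi\|_{L^1}\frac\epsilon r\le Cr^s.
\end{equation}

By \eqref{Vol}, the conditional law of $Y$ given $\F_{T-\epsilon}$ is Gaussian with covariance $v\,\sigma\sigma^*(Z)$, where $v=\int_{T-\epsilon}^TK_H(T,u)^2\,\dd u$. The bound $r/u\ge1$ in \eqref{Vol} shows that $v\ge c_1^2\epsilon^{2H}$ for a constant $c_1>0$. Let $g$ be the standard Gaussian density and $\kappa=ac_1\epsilon^H$. On $\{\chi(Z)\ne0\}$ the covariance is at least $\kappa^2I$, so the conditional law is the convolution of $g_\kappa$ with a probability measure.

For every integer $m\ge1$, the assumption on $\psi$ lets us write $\psi=\Delta^m\zeta$, where $\Delta$ is the Laplacian and $\zeta$ is a Schwartz function. Therefore
\[
\big\|\E[\chi(Z)\psi_r(\cdot-Y)]\big\|_{L^1}\le\|\psi_r*g_\kappa\|_{L^1}
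=r^{2m}\|\zeta_r*\Delta^m(g_\kappa)\|_{L^1}\le C_m(r/\kappa)^{2m}.
\]
Here $r/\kappa=Cr^{1-H(1+s)}$ and $H(1+s)<1$, so the right side is at most $Cr^s$ once $m$ is fixed large enough. Together with \eqref{approx}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}]
Take a Schwartz function $\varphi$ with $\int\varphi=1$ whose Fourier transform is constant near the origin. Put $\psi=\varphi_{1/2}-\varphi$ and $u_j=\psi_{2^{-j}}*\mu$ for $j\ge0$. Lemma \ref{LP}, applied to $\psi$ and to its first derivatives, gives
\[
\|u_j\|_{L^1}\le C2^{-js},\qquad \|\nabla u_j\|_{L^1}\le C2^{j(1-s)}.
\]
Thus $q=\varphi*\mu+\sum_ju_j$ converges in $L^1$. Its partial sums $\varphi_{2^{-n}}*\mu$ tend to $\mu$ as distributions, so $q$ is the density of $\mu$. Since $0<s<1$, for $|h|\le1$ we have
\[
\|q(\cdot+h)-q\|_{L^1}\le C|h|+C\sum_{j\ge0}2^{-js}\min\{1,2^j|h|\}\le C|h|^s.
\]
This holds for every $s<(1-H)/H$. By \eqref{emb}, $q$ belongs to all the spaces listed in (2).

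As $a\downarrow0$, $\chi$ increases to the indicator of $D_\sigma$. Hence the law of $X(T)$ is absolutely continuous on $D_\sigma$, and its density equals $q$ on $\{\varrho\ge2a\}$. Every compact subset of $D_\sigma$ lies in such a set, which proves (1). For (2), take $a=\sqrt\lambda/2$, so that $\chi\equiv1$.
\end{proof}

\begin{remark}\label{local}
We have proved the regularity on every open set where $\varrho$ is bounded away from zero, which is also what the cutoff in \cite{FZ} covers. The definition of the local Besov space in \cite{FZ} does not mention relative compactness, but some such restriction is necessary.

To see this, take $d=1$, $b=0$, $x=0$ and $\sigma(z)=\operatorname{dist}(z,\mathbb Z)^\gamma+e^{-|z|^3}$ with $\gamma<1$, so that $D_\sigma=\R$. The function $G(z)=\int_0^z\dd u/\sigma(u)$ has linear growth, and $X=G^{-1}(B^H)$ solves \eqref{sde}. The density of $X(T)$ is at least $ce^{-Cz^2}/\sigma(z)$, while $\sigma\le2e^{-n^3}$ on $[n,n+e^{-n^3/\gamma}]$ for every integer $n\ge1$. So the density is not in $L^p(\R)$ for any $p>1/\gamma$. For $\gamma$ close to $1$, \eqref{emb} then shows that it is not in $\mathcal B^s_{1,\infty}(\R)$ when $s$ is close to $(1-H)/H$.
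\end{remark}

\end{document}
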